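\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Mech}{Mechanism}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ty}[2]{[\,#1\mid #2\,]}

\title{Strategyproof Mechanisms for Hedonic Games with Duplex Valuations:\\ Tight Randomized Bounds and a Deterministic Impossibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider coalition formation without money, where each of $n$ agents privately values every other agent at $1$, $0$ or $-1$ and the goal is to maximize social welfare. For additively separable hedonic games, we prove that the best approximation ratio of a randomized strategyproof mechanism is $\Theta(n)$; the earlier lower bound was $2$. For fractional hedonic games, we prove that no deterministic strategyproof mechanism has a finite ratio when $n\ge5$. The earlier lower bound was again $2$, and our result refutes a published $O(n)$ upper bound. In contrast, we give a universally strategyproof randomized mechanism with ratio $6$ for fractional hedonic games.
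\end{abstract}

\section{Introduction}

In a hedonic game, agents are partitioned into coalitions and each agent cares only about who is in her own coalition \cite{DG}. In the two standard cardinal models, an agent assigns a value to every other agent. In an \emph{additively separable hedonic game} (ASHG), her utility is the sum of her values for the members of her coalition \cite{BJ}. In a \emph{fractional hedonic game} (FHG), this sum is divided by the size of the coalition \cite{FHG}. A planner who wants a partition of high total utility must ask for the values. A mechanism is strategyproof if lying about them never helps.

Flammini, Monaco and Zhang \cite{FMZ}, and with Kodric in the journal version \cite{FKMZ}, asked how well such mechanisms can approximate the optimal welfare. They showed that no finite ratio is possible for arbitrary values in $[-1,1]$, and they found the optimal deterministic ratios for values in $[0,1]$. They also introduced \emph{duplex valuations}, where the values are $1$, $0$ and $-1$ and stand for friends, neutrals and enemies.

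For duplex valuations their bounds are far apart. For ASHGs they proved lower bounds of $n-2$ for deterministic mechanisms and $2$ for randomized ones. For FHGs they proved a deterministic lower bound of $2$. They also presented a deterministic mechanism with stated ratios $O(n^2)$ for ASHGs and $O(n)$ for FHGs. They doubted that a deterministic constant ratio exists for FHGs, and they named the duplex gaps as one of their main open problems \cite[Section 5]{FMZ}.

The difficulty comes from the neutral value. If $i$ likes $j$ and $j$ is neutral towards $i$, then putting them together creates welfare but gives $j$ nothing. Agent $j$ can cancel this welfare by declaring $i$ an enemy, and she will do so whenever it leads to a better coalition for her. Our lower bounds measure the cost of this veto.

\subsection{Our Contribution}

We close the gap for randomized mechanisms in ASHGs and the gap for deterministic mechanisms in FHGs. Table 1 summarizes the results.

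\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & earlier lower bound & earlier upper bound & this paper\\
\hline
ASHG, randomized & $2$ & $O(n)$ & between $n/48$ and $3n$\\
FHG, deterministic & $2$ & $O(n)$ (refuted here) & no finite ratio\\
FHG, randomized & & $8$ & at most $6$\\
\hline
\end{tabular}
\caption{Approximation ratios for duplex valuations. The two earlier randomized upper bounds are quoted from memory from \cite{FKMZ}. None of our proofs uses them.}
\end{table}

Our mechanism first pairs mutual friends. It then orders the remaining agents at random and lets each of them choose a partner from a set that her own report cannot change. It is strategyproof for every order, and its ratio is $3n$ for ASHGs and $6$ for FHGs.

We then show that every randomized strategyproof mechanism for ASHGs has ratio at least $n/48$. The bound degrades gradually: if an agent is allowed to gain $g$ by lying, the best ratio is $\Theta(n/(1+g))$.

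For FHGs with at least five agents, we show that a deterministic strategyproof mechanism cannot even guarantee positive welfare whenever positive welfare is possible. We assume neither anonymity nor individual rationality, and we place no bound on coalition sizes or running time. The proof covers a range of size-dependent utilities, including arbitrarily small perturbations of ASHGs. It does not cover ASHGs themselves, whose deterministic ratio we leave open.

\subsection{Related works}

The closest work is \cite{FMZ,FKMZ}. Their duplex lower bounds compare two profiles, in one of which an agent declares her admirers to be enemies so that a single coalition of positive welfare remains. We use this step several times in Section 5. Our randomized lower bound instead averages over the possible vetoes of linearly many agents.

For other preference domains, Flammini, Kodric and Varricchio \cite{FKV} designed strategyproof approximation mechanisms for games with appreciation of friends or aversion to enemies. Varricchio \cite{V} surveys the area.

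For weaker incentive requirements, Flammini, Fomenko and Varricchio \cite{FFV1} and Ferraioli, Fomenko and Varricchio \cite{FFV2} studied non-obvious manipulability. Under that notion, the optimal welfare is attainable in ASHGs with duplex valuations \cite{FFV2}.

As for techniques, matchings were used to approximate welfare in FHGs by Aziz et al.\ \cite{AGGMT}. Fixing the agents' roles by report-independent randomness is a familiar way to obtain strategyproofness; see the random partition of Alon et al.\ \cite{AFPT} and the random order of Fischer and Klimm \cite{FK}. The size-dependent utilities that we use as a common notation are the $\alpha$-hedonic games of Demeulemeester and Peters \cite{DP}.

\section{Preliminaries}

There are $n$ agents. The \emph{type} $v_i$ of agent $i$ assigns a value $v_i(j)\in\{1,0,-1\}$ to each $j\ne i$, and we call $j$ a \emph{friend}, a \emph{neutral} or an \emph{enemy} of $i$ accordingly. We write $\ty{F}{Z}$ for the type whose friends are $F$, whose neutrals are $Z$, and for which \emph{all other agents are enemies}. A profile is a vector $\mathbf v=(v_1,\dots,v_n)$.

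An outcome is a partition of the agents into coalitions. Given positive numbers $\alpha_1,\dots,\alpha_n$, the utility of agent $i$ in a coalition $C$ is
\[
u_i(C)=\alpha_{|C|}\sum_{j\in C\setminus\{i\}}v_i(j).
\]
ASHGs have $\alpha_s=1$ and FHGs have $\alpha_s=1/s$.

The \emph{weight} of a pair is $w(i,j)=v_i(j)+v_j(i)$, and the pair is \emph{positive} if $w(i,j)>0$. The weight $W(C)$ of a coalition is the sum of the weights of its pairs, and its \emph{welfare} is $\sum_{i\in C}u_i(C)=\alpha_{|C|}W(C)$. The social welfare $SW$ of an outcome is the total welfare of its coalitions. We denote the maximum social welfare by $OPT(\mathbf v)$. Note that $OPT(\mathbf v)>0$ if and only if some pair is positive.

A mechanism $M$ maps each reported profile to a possibly random outcome.

\begin{Def}[strategyproof]
A mechanism is strategyproof if, for every agent, every true type and all reports of the others, reporting the true type maximizes her expected utility. It is \emph{universally} strategyproof if it is a distribution over deterministic strategyproof mechanisms.
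\end{Def}

\begin{Def}[approximation ratio]
A mechanism $M$ has approximation ratio $\rho\ge1$ if $OPT(\mathbf v)\le\rho\cdot\E[SW(M(\mathbf v))]$ for every profile $\mathbf v$.
\end{Def}

\section{Our Randomized Mechanism}

This section defines the mechanism and proves that it is strategyproof. Its welfare is the subject of Section 4.

\subsection{The mechanism}

\begin{Mech}
Initially all agents are unmatched.
\begin{enumerate}
\item Scan all pairs of agents in a fixed order. Match a pair if both agents are unmatched and each reports the other as a friend. Let $R$ be the set of agents left unmatched.
\item Scan $R$ in the order induced by a uniformly random permutation of all agents. At the turn of $j$, let $A_j$ be the set of agents in $R$ who precede $j$, are still unmatched, and do not report $j$ as an enemy. If $A_j$ contains a reported friend of $j$, match $j$ with the first one.
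\end{enumerate}
Each matched pair forms a coalition, and every other agent stays alone.
\end{Mech}

\subsection{Strategyproofness}

\begin{Thm}\label{thm:sp}
Mechanism 1 is universally strategyproof for ASHGs and FHGs.
\end{Thm}

\begin{proof}
Fix the permutation, an agent $j$ and the other reports. If $j$ is truthful, she is never matched with an enemy. Being matched with a friend is the best result that the mechanism can give her. So we may assume that the truthful run does not match her with a friend, and it suffices to show that no other report does.

In the truthful run, $j$ is unmatched in Step 1. With a false report, Step 1 proceeds identically until $j$ is matched, say with $k$. Agent $k$ reports $j$ as a friend and is also unmatched at that moment in the truthful run. Hence $k$ is not a true friend of $j$.

If the false report leaves $j$ unmatched in Step 1, then $R$ is the same in both runs. The turns before that of $j$ do not use her report, so $A_j$ is also the same, and it contains no true friend of $j$. Finally, suppose that a later agent $k\in R$ chooses $j$. Then $k$ reports $j$ as a friend. Since Step 1 of the truthful run left both unmatched, $k$ is not a true friend of $j$.
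\end{proof}

\section{The approximation ratio of randomized mechanisms}

Section 4.1 bounds the number of agents matched in Step 2. Section 4.2 derives the ratios of Mechanism 1, and Section 4.3 shows that its ratio for ASHGs is optimal up to a constant factor.

\subsection{Preparation}

Let $Y$ and $X$ be the sets of agents matched in Steps 1 and 2, respectively. The sets $Y$ and $R$ are not random. No two agents in $R$ are mutual friends, so every positive pair in $R$ has weight $1$. We draw such a pair as an arc $j\to k$, where $v_j(k)=1$ and $v_k(j)=0$. For $D\subseteq R$, let $e(D)$ be the number of arcs inside $D$.

\begin{Lem}\label{lem:cover}
For every $D\subseteq R$, we have $e(D)\le\frac32|D|\cdot\E|X\cap D|$.
\end{Lem}

\begin{proof}
Call an arc $j\to k$ \emph{active} if $k$ precedes $j$. Every active arc has an endpoint in $X$: at the turn of $j$, either $k$ is already matched, or $k\in A_j$ and $j$ becomes matched.

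We first show that $\E|X\cap S|\ge e(S)/3$ for every $S\subseteq R$ with $|S|\le3$.
\begin{itemize}
\item A single arc is active with probability $1/2$.
\item If there are two arcs, both are inactive with probability $1/6$ when they form a directed path, and $1/3$ otherwise. So $\E|X\cap S|\ge2/3$.
\item If three arcs form a directed cycle, at least one is always active.
\item If three arcs form a transitive triangle, exactly one of the six orders has no active arc. In the reverse order all three are active, which forces $|X\cap S|\ge2$. So $\E|X\cap S|\ge(0+4+2)/6=1$.
\end{itemize}
This proves the lemma for $|D|\le2$. For $d=|D|\ge3$, summing over all three-element subsets of $D$ gives
\[
\binom{d-1}{2}\,\E|X\cap D|\ge\frac{(d-2)\,e(D)}{3}.
\]
Hence $e(D)\le\frac32(d-1)\,\E|X\cap D|$.
\end{proof}

\subsection{Analysis of the ratios $6$ and $3n$}

\begin{Thm}\label{thm:ub}
Mechanism 1 has approximation ratio $6$ for FHGs and $3n$ for ASHGs.
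\end{Thm}

\begin{proof}
In a coalition $C$, the pairs that meet $Y$ have total weight at most $2|C|\,|Y\cap C|$. The other pairs have total weight at most $e(C\cap R)$. By Lemma \ref{lem:cover},
\[
\frac{W(C)}{|C|}\le2|Y\cap C|+\frac32\,\E|X\cap C|.
\]
Put $K=2|Y|+\frac32\E|X|$. Summing over the coalitions of an optimal outcome gives $OPT\le K$ for FHGs and $OPT\le nK$ for ASHGs.

A pair matched in Step 1 has weight $2$, and a pair matched in Step 2 has weight $1$. So the expected total weight of the matched pairs is $|Y|+\frac12\E|X|\ge K/3$. The social welfare equals this weight in an ASHG and half of it in an FHG.
\end{proof}

\subsection{A linear lower bound for every mechanism in ASHGs}

In the following instances, high welfare requires grouping many hosts who dislike one another. A host can cancel her contribution by declaring everyone an enemy. To deter this, a mechanism must put such hosts into equally crowded coalitions, and that costs almost all of the welfare.

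Let $n\ge12$ and $t=\lfloor n/12\rfloor$. There is a set $H$ of $4t$ \emph{hosts}. The set $L$ of the remaining agents is divided into groups $L_1,\dots,L_8$, each of size at least $t$. An agent in $L_k$ has type $\ty{H}{L\setminus L_k}$. Each host independently has one of two types, each with probability $1/2$:
\[
\text{\emph{open}: }\ty{\emptyset}{L},\qquad\text{\emph{closed}: }\ty{\emptyset}{\emptyset}.
\]
A coalition $C$ with $r$ open hosts, $c$ closed hosts and $\ell_k$ members of $L_k$ has weight
\begin{equation}\label{eq:W}
W(C)=\sum_{k=1}^8\ell_k(r+1-\ell_k)-(r+c)(r+c-1).
\end{equation}
Given an outcome, let $z_j$ be the number of other hosts in the coalition of host $j$. Let $O$ be the set of open hosts.

\begin{Lem}\label{lem:charge}
For every choice of $O$, every outcome satisfies
\[
SW\le8|O|+\sum_{j\in O}z_j-\sum_{j\in H\setminus O}z_j.
\]
\end{Lem}

\begin{proof}
If $r\ge1$, the sum in \eqref{eq:W} is at most $8(r+1)^2/4\le2r(r-1)+8r$. If $r=0$, it is at most $0$, so the last bound still holds. Since $r(r-1)\le r(r+c-1)$, we get
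\[
W(C)\le8r+(r-c)(r+c-1).
\]
Every host $j\in C$ has $z_j=r+c-1$. Summing over the coalitions proves the lemma.
\end{proof}

\begin{Thm}\label{thm:lb}
For ASHGs with duplex valuations and $n\ge12$, every randomized strategyproof mechanism has approximation ratio at least $n/48$.
\end{Thm}

\begin{proof}
We take expectations over both the random profile and the mechanism. An open host $j$ has utility $-z_j$ in every outcome. She cannot gain by reporting the closed type, and the other types are independent of hers. Therefore
\begin{equation}\label{eq:IC}
\E[z_j\mid j\in O]\le\E[z_j\mid j\notin O].
\end{equation}
Both events have probability $1/2$, so Lemma \ref{lem:charge} gives $\E[SW]\le8\,\E|O|=16t$.

Now consider the coalition consisting of all open hosts and $t$ members of each $L_k$. We have $\E|O|=2t$ and $\E[|O|(|O|-1)]=4t^2-t$. By \eqref{eq:W},
\[
\E[OPT]\ge8t(t+1)-(4t^2-t)\ge4t(t+1).
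\]
A mechanism with ratio $\rho$ satisfies $\E[OPT]\le\rho\,\E[SW]$. Hence $\rho\ge(t+1)/4>n/48$.
\end{proof}

The only incentive constraint used is \eqref{eq:IC}. The bound therefore also holds for mechanisms that are merely Bayesian incentive compatible under this product distribution.

\section{Impossibility for deterministic mechanisms}

In this section we assume that
\begin{equation}\label{eq:alpha}
\alpha_2>\alpha_3\ge\alpha_4\ge\dots\ge\alpha_n>0
\qquad\text{and}\qquad
\alpha_2<2\alpha_3<3\alpha_4<\dots<(n-1)\alpha_n.
\end{equation}
FHGs satisfy \eqref{eq:alpha}. So does $\alpha_s=s^{-\gamma}$ for every $0<\gamma\le1$. So does an ASHG in which only $\alpha_2$ is raised, to $1+\varepsilon$ with $0<\varepsilon<1$. We will use the consequence
\begin{equation}\label{eq:big}
(s-2)\alpha_s\ge\tfrac23(s-1)\alpha_s>\alpha_3\qquad\text{for }s\ge4.
\end{equation}

\begin{Thm}\label{thm:det}
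Let $n\ge5$ and assume \eqref{eq:alpha}. For every deterministic strategyproof mechanism $M$, there is a duplex profile $\mathbf v$ with $OPT(\mathbf v)>0$ and $SW(M(\mathbf v))\le0$. In particular, no deterministic strategyproof mechanism for FHGs with duplex valuations has a finite approximation ratio.
\end{Thm}

Suppose for contradiction that $M$ is deterministic and strategyproof, and that its welfare is positive whenever some pair is positive. Every profile below has a positive pair. So each outcome below has positive welfare, and in particular contains a coalition of positive weight.

\subsection{Preparation}

The first lemma lets us change an agent's type without changing her coalition.

\begin{Lem}\label{lem:keep}
Suppose that $M$ forms a coalition $C\ni i$ with $|C|\ge2$. Change the report of $i$ to a type whose set of friends is $C\setminus\{i\}$. If this type has no neutrals, or if $|C|=2$, then $M$ still forms $C$.
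\end{Lem}

\begin{proof}
An agent of the new type can obtain $C$ by making the old report, so it suffices to show that $C$ is her unique best coalition. A coalition in which her friends outnumber her enemies by $p\ge1$ has size at least $p+1$. It gives her at most $p\alpha_{p+1}$, which is strictly increasing in $p$. If she has no neutrals, only $C$ attains the largest value $p=|C|-1$. If $|C|=2$, she has one friend, and every other coalition gives her at most $\alpha_3<\alpha_2$.
\end{proof}

The second lemma shows that $M$ cannot split a directed triangle.

\begin{Lem}\label{lem:tri}
Let $S=\{x,y,z\}$. Suppose that no pair of agents outside $S$ is positive, and that $v_o(x)+v_o(y)+v_o(z)\le0$ for every $o\notin S$. Let $x$ report $\ty{y}{z}$, let $y$ report $\ty{z}{x}$, and let $z$ report either $\ty{x}{y}$ or $\ty{x,y}{\emptyset}$. Then $M$ forms the coalition $S$.
\end{Lem}

\begin{proof}
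By Lemma \ref{lem:keep}, it suffices to treat the report $\ty{x}{y}$. Throughout the proof, the members of $S$ report all outsiders as enemies, so all positive pairs lie in $S$. An outsider has at most one friend in $S$, so she has negative weight with at least one of any two members of $S$. Consequently, a coalition of positive weight whose only positive pair has weight $1$ contains no outsider.

Let $C$ be a coalition of positive weight in the outcome. If $S\subseteq C$, then $C=S$, because $W(S)=3$ and each outsider adds at most $-3$. Otherwise $C$ is a pair inside $S$. By the cyclic symmetry of the hypotheses, we may assume $C=\{x,y\}$.

Change the type of $x$ to $\ty{y}{\emptyset}$. By Lemma \ref{lem:keep}, $M$ still forms $\{x,y\}$, so $y$ has utility $0$. Now let $y$ misreport $\ty{z}{\emptyset}$. The only positive pair is then $\{y,z\}$, and it has weight $1$. So the coalition of $y$ becomes $\{y,z\}$ or $S$. Both give positive utility to her true type $\ty{z}{x}$, contradicting strategyproofness.
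\end{proof}

We now define the \emph{base profile}. It has a hub $h$, four ring agents $1,2,3,4$ with indices modulo $4$, and $n-5$ extra agents. Their types are
\[
h:\ \ty{1,2,3,4}{\emptyset},\qquad\text{ring agent }i:\ \ty{i+1}{h},\qquad\text{extra agents}:\ \ty{\emptyset}{\emptyset}.
\]
Thus $w(h,i)=1$, $w(i,i+1)=0$ and $w(i,i+2)=-2$. Every pair containing an extra agent has weight $-2$.

\begin{Lem}\label{lem:hub}
Suppose that ring agent $i+1$ reports $\ty{h}{i}$ or $\ty{h,i}{\emptyset}$, and that all agents other than $h$ and $i+1$ report their base types. Then $h$ obtains the coalition $\{h,i,i+1\}$ by reporting $\ty{i}{i+1}$.
\end{Lem}

\begin{proof}
Apply Lemma \ref{lem:tri} with $(x,y,z)=(h,i,i+1)$. No pair of outsiders is positive. The values for these three agents sum to $-2$ for agent $i+2$, to $0$ for agent $i+3$, and to $-3$ for an extra agent.
\end{proof}

\subsection{Proof of Theorem \ref{thm:det}}

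In the base profile, a coalition of positive weight contains $h$ and no extra agent. The hub with two opposite ring agents has weight $0$, and so does the hub with all four. Hence, after rotating the names of the ring agents, $M$ forms one of
\[
\{h,2\},\qquad\{h,1,2\},\qquad\{h,1,2,3\}.
\]
We exclude each of them. Within a case, every agent keeps her most recently specified report.

\medskip\noindent
\textbf{Case 1.} $M$ forms $\{h,2\}$.

Change the type of agent $2$ to $\ty{h}{1}$. By Lemma \ref{lem:keep}, $M$ still forms $\{h,2\}$, so $h$ has utility $\alpha_2$. By Lemma \ref{lem:hub}, $h$ can obtain $\{h,1,2\}$, which gives her $2\alpha_3>\alpha_2$. This is a contradiction.

\medskip\noindent
\textbf{Case 2.} $M$ forms $T=\{h,1,2\}$.

Change the type of $h$ to $\ty{1,2}{\emptyset}$. By Lemma \ref{lem:keep}, $M$ still forms $T$. Agent $2$, whose type is $\ty{3}{h}$, has utility $-\alpha_3<0$. Hence no report leaves her alone.

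\emph{First, let agent $2$ have type $\ty{\emptyset}{\emptyset}$.} The only positive pair is $\{h,1\}$, of weight $1$, and $h$ has negative weight with everyone outside $T$. So the coalition of $h$ is $\{h,1\}$ or $T$. Suppose that it is $\{h,1\}$. Agent $2$ is then in another coalition, of size $s\ge2$, and she has weight $-2$ with everyone outside $T$. Thus
\[
SW\le\alpha_2-2(s-1)\alpha_s\le-\alpha_2<0,
\]
which is impossible. So $M$ forms $T$, and agent $2$ has utility $-2\alpha_3<-\alpha_2$. By strategyproofness, every report puts her in a coalition of size at least $3$.

\emph{Second, let agent $2$ have type $\ty{\emptyset}{1}$.} Let $C$ be her coalition and let $s=|C|\ge3$. She can obtain $T$, so her utility is at least $-\alpha_3$. If $s\ge4$, her utility is at most $-(s-2)\alpha_s<-\alpha_3$ by \eqref{eq:big}. If $s=3$ and $1\notin C$, it is $-2\alpha_3$. Hence $C=\{1,2,o\}$ for some agent $o$. The only positive pairs are $\{h,1\}$ and $\{1,2\}$. Both contain agent $1$, so $C$ must have positive weight. If $o\ne h$, then $W(C)\le1-2<0$. Therefore $C=T$.

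\emph{Third, change the type of $h$ to $\ty{1}{2}$.} Her previous report gives her $T$ and utility $\alpha_3>0$, so she must still be with her only friend, agent $1$. Hence agent $1$, whose type is $\ty{2}{h}$, has utility at most $\alpha_3$. Let agent $1$ misreport $\ty{2}{\emptyset}$. Then the only positive pair is $\{1,2\}$, of weight $1$, and agent $2$ has negative weight with everyone else, including $h$. So $M$ forms $\{1,2\}$, and agent $1$ receives $\alpha_2>\alpha_3$. This is a contradiction.

\medskip\noindent
\textbf{Case 3.} $M$ forms $\{h,1,2,3\}$.

Change the type of $h$ to $\ty{1,2,3}{\emptyset}$. By Lemma \ref{lem:keep}, the same coalition is formed. Agent $3$, whose type is $\ty{4}{h}$, has utility $-2\alpha_4<-\alpha_3$. She would strictly prefer each of $\{3\}$, $\{h,3\}$ and $\{h,2,3\}$. Strategyproofness therefore implies:
\begin{quote}
$(*)$ Whatever agent $3$ reports, if her coalition is contained in $\{h,2,3\}$, then it is $\{2,3\}$.
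\end{quote}

\emph{First, let agent $3$ report $\ty{\emptyset}{\emptyset}$.} The only positive pairs are $\{h,1\}$ and $\{h,2\}$, each of weight $1$. Agent $3$ has weight $-2$ with everyone outside $\{h,2,3\}$. Suppose that her coalition $C$ contains $p\ge1$ such agents.
\begin{itemize}
\item If $h\in C$, then $W(C)\le2-2p\le0$, and no coalition has positive weight.
\item If $h\notin C$, then $|C|\le p+2$. The welfare of $C$ is at most $-2p\alpha_{p+2}\le-2\alpha_3$, where we use \eqref{eq:big} for $p\ge2$. The coalition of $h$ has welfare at most $\max\{\alpha_2,2\alpha_3\}=2\alpha_3$. So $SW\le0$.
\end{itemize}
Both are impossible. Hence $C\subseteq\{h,2,3\}$, and $(*)$ gives $C=\{2,3\}$.

\emph{Second, let agent $3$ have type $\ty{h,2}{\emptyset}$.} She can obtain $\{2,3\}$, so her utility is at least $\alpha_2$. A coalition containing an enemy gives her at most $\alpha_4<\alpha_2$. Her coalition is thus contained in $\{h,2,3\}$, and by $(*)$ it is $\{2,3\}$. The hub is then with at most one friend and has utility at most $\alpha_2$. By Lemma \ref{lem:hub}, the hub can obtain $\{h,2,3\}$, which gives her $2\alpha_3>\alpha_2$. This contradiction completes the proof. \qed

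\subsection{Consequences for the earlier upper bounds}

Theorem \ref{thm:det} shows that the deterministic $O(n)$ bound for FHGs stated in \cite[Section 5]{FMZ} cannot hold.

There is also a consequence for ASHGs. The proof of Lemma \ref{lem:tri} applies Lemma \ref{lem:keep} only to types without neutrals, and that part does not need the strict inequality $\alpha_2>\alpha_3$. So Lemma \ref{lem:tri} holds for ASHGs with $n\ge3$. Giving all outsiders the type $\ty{\emptyset}{\emptyset}$, we see that a deterministic strategyproof mechanism for ASHGs with a finite ratio must sometimes form a coalition of size three. As we recall it, the mechanism of \cite{FMZ} forms only pairs and singletons, in which case the $O(n^2)$ bound for ASHGs also needs a different mechanism.

\section{Generalization}

Theorem \ref{thm:lb} extends to approximate incentives. Call a mechanism \emph{$g$-strategyproof} if no misreport ever increases an agent's expected utility by more than $g$.

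\begin{Thm}
For ASHGs with duplex valuations, $n\ge12$ and $0\le g\le n$, the best approximation ratio of a randomized $g$-strategyproof mechanism is $\Theta(n/(1+g))$.
\end{Thm}

\begin{proof}
For the lower bound, use the random profile of Section 4.3. The right side of \eqref{eq:IC} increases by $g$. There are $4t$ hosts, so Lemma \ref{lem:charge} gives $\E[SW]\le16t+2tg$. The ratio is therefore at least $4(t+1)/(16+2g)>n/(48+6g)$.

For the upper bound, Mechanism 1 suffices when $g<2$. For $g\ge2$, let $b=1+\lfloor g/2\rfloor$. Choose $\lfloor n/b\rfloor$ disjoint blocks of size $b$ uniformly at random. Partition each block optimally by exhaustive search, and leave all other agents alone. Every utility lies in $[-(b-1),b-1]$, so a lie gains at most $2(b-1)\le g$.

Each pair of agents lies in a common block with the same probability
\[
q=\frac{\lfloor n/b\rfloor\,b(b-1)}{n(n-1)}\ge\frac{b-1}{2n}\ge\frac{g}{8n}.
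\]
By linearity, intersecting a fixed optimal outcome with the blocks gives expected welfare $q\cdot OPT$. The mechanism does at least as well in every block, so its ratio is at most $8n/g$.
\end{proof}

\section{Conclusion}

With duplex valuations, the best ratio of a randomized strategyproof mechanism is $\Theta(n)$ for ASHGs and at most $6$ for FHGs. For FHGs, randomization is necessary for any finite ratio.

We have not determined the deterministic ratio for ASHGs. Our impossibility proof needs an agent to strictly prefer being alone with a friend to being joined by a neutral, and in an ASHG she is indifferent. It remains open whether a mechanism can exploit this tie. The exact constant for randomized mechanisms in FHGs is also open.

\end{document}
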